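\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title{A short proof of the quantitative central limit theorem for the
stochastic wave equation with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article, we give a short proof of the theorem of Balan and
Stephenson on the total variation distance between the normal law and the
spatial average of the solution to the stochastic wave equation with nonlinear
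drift, in dimensions one and two. The proof needs no pointwise estimate for the
Malliavin derivatives. Both derivatives are controlled by one consequence of
Young's convolution inequality, and the argument is the same in both dimensions
and for white, integrable and Riesz covariances. We also recover the
accompanying results on ergodicity, the limiting covariance and functional
convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

When a stochastic partial differential equation is driven by a homogeneous noise
and starts from a constant, its solution $u(t,x)$ is stationary in $x$, and its
values at distant points are only weakly dependent. One therefore expects
Gaussian fluctuations, as $R\to\infty$, for the spatial average
\[
F_R(t)=\int_{B_R}\big(u(t,x)-\bE[u(t,x)]\big)dx,
\qquad B_R=\{x\in\bR^d;|x|<R\}.
\]
We write $\sigma_R^2(t)$ for its variance, and $Z$ for a standard normal variable.

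Huang, Nualart and Viitasaari \cite{HNV20} obtained a rate of convergence in the
total variation distance $d_{TV}$ for the heat equation, by combining Stein's
method with Malliavin calculus. The wave equation in dimension $d\le2$ was treated
in \cite{DNZ20,BNZ,NZ22}. These works rest on the pointwise estimate
\begin{equation}
\label{pointwise}
\|D_{r,z}u(t,x)\|_{L^p(\Omega)}\le C\,G_{t-r}(x-z),
\end{equation}
where $D$ is the Malliavin derivative and $G$ is the fundamental solution. They
concern equations without drift, for which $F_R(t)$ is an explicit stochastic
integral. A drift was added by Balan and Salins \cite{BSa} for the heat equation,
and by Balan and Stephenson \cite{BSt} for the wave equation. Both articles use
\eqref{pointwise} to estimate $D^2u$, and then apply a second-order Poincar\'e
inequality \cite{chatterjee09,NPR09,vidotto20,BNQZ}. For the wave equation with
drift and white noise in dimension one, Li and Milesis \cite{LM26} have recently
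given a short argument based on finite-range dependence. It yields a rate in the
weaker Kolmogorov distance, and does not cover correlations of infinite range.

\medskip

The purpose of the present article is to give a simpler proof of the results of
\cite{BSt}, in all the cases considered there. The equation is
\begin{equation}
\label{SWE}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}=\Delta u+b(u)+\sigma(u)\dot W,
\qquad t>0,\ x\in\bR^d,\ d\in\{1,2\},\\[2mm]
u(0,x)=1,\quad \dfrac{\partial u}{\partial t}(0,x)=0,
\end{cases}
\end{equation}
where $b$ and $\sigma$ are $C^2$ functions with bounded first and second
derivatives. The noise $W$ is an isonormal Gaussian process on the Hilbert space
$\cH$ obtained by completing the test functions under
\[
\langle\varphi,\psi\rangle_{\cH}=\int_0^\infty
\langle\varphi(t,\cdot),\psi(t,\cdot)\rangle_0\,dt,\qquad
\langle g,h\rangle_0=\int_{\bR^{2d}}g(y)h(y')f(y-y')dydy'.
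\]
Here $f\ge0$ is the Fourier transform of a non-negative tempered measure $\mu$
which satisfies Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, and one
of the following holds:
\begin{itemize}
\item[(i)] $d=1$ and $f\in L^1(\bR)$ or $f=\delta_0$ (white noise); or $d=2$ and
$f\in L^1(\bR^2)\cap L^\ell(\bR^2)$ for some $\ell>1$;
\item[(ii)] $f(x)=|x|^{-\beta}$ with $0<\beta<d$.
\end{itemize}
We set $\gamma=d$ in case (i), and $\gamma=2d-\beta$ in case (ii).

Let $(\cF_t)_{t\ge0}$ be the augmented filtration of $W$. By a solution we mean a
predictable field such that
\[
u(t,x)=1+\int_0^t\int_{\bR^d}G_{t-s}(x-y)
\Big[b\big(u(s,y)\big)dyds+\sigma\big(u(s,y)\big)W(ds,dy)\Big],
\]
where $G_t(x)=\frac12 1_{\{|x|<t\}}$ if $d=1$, and
$G_t(x)=\frac1{2\pi}(t^2-|x|^2)^{-1/2}1_{\{|x|<t\}}$ if $d=2$. By Theorem 13 of
\cite{dalang99}, there is a unique solution; it is $L^2(\Omega)$-continuous, and
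each of its moments is bounded on $[0,T]\times\bR^d$ for every $T>0$.

The four theorems which follow are due to Balan and Stephenson \cite{BSt}. The
third is the main one.

\begin{theorem}
\label{ergodic-th}
The stationary field $\{u(t,x)\}_{x\in\bR^d}$ is ergodic for each $t>0$.
\end{theorem}

\begin{theorem}[Limiting covariance]
\label{cov-th}
For all $t_1,t_2\ge0$, the quantity $R^{-\gamma}\bE[F_R(t_1)F_R(t_2)]$ has a
finite limit $K(t_1,t_2)$ as $R\to\infty$.
\end{theorem}

\begin{theorem}[Quantitative Central Limit Theorem]
\label{QCLT}
Fix $t>0$, and let $R>0$ range over the radii for which $\sigma_R(t)>0$. There is
a constant $C_t$ such that
\begin{equation}
\label{rate0}
d_{TV}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\le
C_t\,\frac{R^{(3\gamma-2d)/2}}{\sigma_R^2(t)}\quad\mbox{for $R\ge t$}.
\end{equation}
In the non-degenerate case $K(t,t)>0$, there is a constant $C_t'$ such that
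\begin{equation}
\label{rate}
d_{TV}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\le
C_t'\,R^{(\gamma-2d)/2}\quad\mbox{for all $R$}.
\end{equation}
\end{theorem}

\begin{theorem}[Functional Central Limit Theorem]
\label{FCLT}
Each process $F_R$ has a modification which is locally H\"older continuous of
every order $\delta<1$. As $R\to\infty$, $R^{-\gamma/2}F_R$ converges in law in
$C[0,\infty)$ to the centered Gaussian process with covariance $K$.
\end{theorem}

\begin{remark}
{\rm The condition $K(t,t)>0$ is implicit in \cite{BSt}. The proof given there
also establishes \eqref{rate0}, and passes to \eqref{rate} through the equivalence
$\sigma_R^2(t)\sim K(t,t)R^\gamma$. The condition does not follow from the other
hypotheses, since $u\equiv1$ when $b(1)=\sigma(1)=0$. Appendix \ref{app} gives a
criterion for it. Our statements are slightly stronger than those of \cite{BSt} in
two respects: the Lebesgue measure need not be absolutely continuous with respect
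to $\mu$, and the range $\delta<1/d$ becomes $\delta<1$.}
\end{remark}

We keep the strategy of \cite{BSt}, which is to bound the spatial integral of
$\|D^2u\|_{L^p(\Omega)}$ and to use the finite speed of propagation. What changes
is the proof of this bound, where the difficulty lies. In \cite{BSt}, one first
proves \eqref{pointwise} with drift, separately for $d=1$ and $d=2$. The case $d=2$
depends on an exact formula for $G_t*G_s$, and on Lemma 4.3 of \cite{BNZ}, a
delicate estimate for convolutions of powers of $G$. The second derivative is then
estimated in a mixed Lebesgue norm, by means of inequalities for the kernels
$f\,(G_t*G_t)^\alpha$, an inequality for monotone functions and a singular Gronwall
argument.

We borrow from \cite{BSt} the use of mixed norms, and observe that they make
\eqref{pointwise} unnecessary. The obstacle in dimension two is that $G_t$ belongs
to $L^q$ only for $q<2$. However, by Young's inequality, if $g$ and $h$ are almost
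square integrable, then so is $g(\cdot-z)h$, {\em on average over $z$}
(Lemma \ref{young}). Every product that we meet has this form. It is either a wave
kernel centered at $x$ times a derivative, or a derivative at $z$ times a
derivative at $w$, and we integrate in $x$ or in $z$ anyway. So one lemma and the
ordinary Gronwall argument handle both derivatives, in all cases at once.
Moreover, we differentiate only Picard iterates and take the limit in the final
inequality, so that no convergence of derivatives is required.

\medskip

The tools are collected in Section \ref{section-prelim}, and the two derivative
bounds are proved in Section \ref{section-Mal}. The four theorems are deduced in
Section \ref{section-main}.

\medskip

{\em Notation:} A horizon $T>0$ is fixed, and all times lie in $[0,T]$. The symbol
$\les$ hides a constant which depends only on $d,f,b,\sigma,T$ and the moment
order $p\in[2,\infty)$. The norms of $L^p(\Omega)$ and $L^q(\bR^d)$ are
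$\|\cdot\|_p$ and $\|\cdot\|_{L^q}$. For a random field $Y$ on $\bR^d$,
\[
\|Y\|_{p,q}=\Big(\int_{\bR^d}\|Y(x)\|_p^q\,dx\Big)^{1/q}.
\]
Finally, $\|g\|_0^2=\langle g,g\rangle_0$ and $\widetilde g(x)=g(-x)$.

\section{Preliminaries}
\label{section-prelim}

\subsection{Inequalities}

We have $\langle g,h\rangle_0=\int(g*\widetilde h)(v)f(v)dv$; for white noise,
this is the inner product of $L^2(\bR)$. In both cases (i) and (ii),
$\int_{B_{4R}}f\les R^{\gamma-d}$. Bounding $g*\widetilde h$ by H\"older's
inequality, we obtain, for $1\le q\le\infty$ and $1/q+1/q'=1$,
\begin{equation}
\label{global}
|\langle g,h\rangle_0|\les R^{\gamma-d}\|g\|_{L^q}\|h\|_{L^{q'}}
\quad\mbox{if $g$ and $h$ vanish outside $B_{2R}$}.
\end{equation}

If $d=1$, let $\ell=1$. If $d=2$, fix $\ell\in(1,\infty)$ such that
$f\in L^\ell_{\rm loc}$; in case (ii), any $\ell\in(1,2/\beta)$ will do. Define
$1<q_0\le q_1\le q_2\le2$ by
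\[
\frac1{q_j}=\frac12+\frac1{2^{j+1}}\Big(1-\frac1\ell\Big),\qquad j=0,1,2.
\]
These exponents equal $2$ if $d=1$, and are smaller than $2$ if $d=2$. Then
\begin{equation}
\label{local}
\|g\|_{L^1}+\|g\|_0\les\|g\|_{L^{q_0}}
\quad\mbox{if $g$ vanishes outside a ball of radius $T$}.
\end{equation}
Indeed, on such a ball each Lebesgue norm is dominated by those with larger
exponents, a fact that we will use without further comment. With
$1/\ell+1/\ell'=1$, the inequalities of H\"older and Young give
$\|g\|_0^2\le\|f\|_{L^\ell(B_{2T})}\|g*\widetilde g\|_{L^{\ell'}}
\les\|g\|_{L^{q_0}}^2$, since $2/q_0=1+1/\ell'$. For white noise,
$\|g\|_0=\|g\|_{L^{q_0}}$.

The next lemma is the key to the proof.

\begin{lemma}
\label{young}
For $j\in\{0,1\}$ and measurable $g,h:\bR^d\to[0,\infty)$,
\[
\int_{\bR^d}\|g(\cdot-z)\,h\|_{L^{q_j}}^2\,dz\le
\|g\|_{L^{q_{j+1}}}^2\|h\|_{L^{q_{j+1}}}^2.
\]
\end{lemma}

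\begin{proof}
Let $a=q_j$ and $q=q_{j+1}$, so that $2a/q=1+a/2$. The left side equals
$\|\widetilde g^{\,a}*h^a\|_{L^{2/a}}^{2/a}$. By Young's inequality, this is at
most $\big(\|g^a\|_{L^{q/a}}\|h^a\|_{L^{q/a}}\big)^{2/a}$, which is the right side.
\end{proof}

We will use Gronwall's lemma in the following form.

\begin{lemma}
\label{gronwall}
Let $C>0$ and $S_n\ge0$ be constants, and let $a_n:[0,T]\to[0,\infty]$ be
measurable functions with $a_{n+1}^2(t)\le S_n^2+C\int_0^ta_n^2(s)ds$. Then
\[
\sup_t a_n(t)\le e^{2CT}\Big(2^{-n}\sup_t a_0(t)+\sum_{k=0}^{n-1}2^{k+1-n}S_k\Big).
\]
\end{lemma}

\begin{proof}
The numbers $M_n=\sup_te^{-2Ct}a_n(t)$ satisfy $M_{n+1}^2\le S_n^2+M_n^2/4$, and
hence $M_{n+1}\le S_n+M_n/2$. It remains to iterate.
\end{proof}

\subsection{Properties of $G$}

For Theorems \ref{ergodic-th}--\ref{QCLT}, we only need to know that $G_t$ is even
and non-negative, that $G_t(x)=0$ unless $|x|<t$ (so $G_t=0$ for $t\le0$), and that
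\begin{equation}
\label{G-Lq}
\sup_{t\le T}\|G_t\|_{L^{q_2}}<\infty.
\end{equation}
This is clear if $d=1$. If $d=2$, it holds because
$\int G_t^q(x)dx=(2\pi)^{1-q}t^{2-q}/(2-q)$ for $q<2$. For Theorem \ref{FCLT}, we
also use the fact that $G_t$ has Fourier transform $\sin(t|\xi|)/|\xi|$ for $t\ge0$.

\subsection{Malliavin Calculus}

We recall some general facts. Each random variable $X$ that we differentiate is
$\cF_T$-measurable and belongs to the Sobolev space $\bD^{1,2}$, and its derivative
is represented by an explicit measurable field $D_{r,z}X$, with bounded support in
$(r,z)$ and bounded moments of every order. By \eqref{global}, such a field defines
an element of $L^p(\Omega;\cH)$ for all $p$. The formulas below hold for any such
representative.

\medskip

$\bullet$ {\bf It\^o integral.} For predictable $Y$, the Burkholder--Davis--Gundy
and Minkowski inequalities give
\begin{equation}
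\label{BDG}
\Big\|\int_0^T\int_{\bR^d}Y(s,y)W(ds,dy)\Big\|_p^2\les
\int_0^T\big\|\,\|Y(s,\cdot)\|_p\big\|_0^2\,ds.
\end{equation}

$\bullet$ {\bf Differentiation rules} (Sections 1.2 and 1.3 of \cite{nualart06}).
The operator $D$ obeys the chain and product rules, and commutes with integration
of a family bounded in $\bD^{1,2}$ against a finite measure. Furthermore,
\begin{align}
\label{D-cond}
D_{r,z}\bE[X|\cF_s]&=1_{\{r\le s\}}\bE[D_{r,z}X|\cF_s],\\
\label{D-int}
D_{r,z}\int Y(s,y)W(ds,dy)&=Y(r,z)+\int D_{r,z}Y(s,y)W(ds,dy).
\end{align}
We use \eqref{D-int} only for predictable $Y$ with values in $\bD^{1,2}$, such that
$Y$ and $DY$ have bounded supports and bounded moments.

\medskip

$\bullet$ {\bf Clark--Ocone formula} (Proposition 6.3 of \cite{CKNP21}). We have
\begin{equation}
\label{CO}
X=\bE[X]+\int_0^T\int_{\bR^d}\bE[D_{r,z}X|\cF_r]\,W(dr,dz).
\end{equation}
Together with \eqref{BDG} and the It\^o isometry, this yields the Poincar\'e
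inequalities
\begin{align}
\label{Poin}
\|X-\bE[X]\|_p^2&\les\int_0^T\big\|\,\|D_{r,\cdot}X\|_p\big\|_0^2\,dr,\\
\label{Poin-cov}
|\Cov(X,X')|&\le\int_0^T\big\langle\|D_{r,\cdot}X\|_2,
\|D_{r,\cdot}X'\|_2\big\rangle_0\,dr.
\end{align}

$\bullet$ {\bf Stein--Malliavin bound} (Proposition 2.2 of \cite{HNV20}). If
$X\in\bD^{1,2}$ is the It\^o integral of $V\in L^2(\Omega;\cH)$ and $\|X\|_2>0$, then
\begin{equation}
\label{SM}
d_{TV}\Big(\frac X{\|X\|_2},Z\Big)\le
\frac2{\|X\|_2^2}\sqrt{\Var\big(\langle DX,V\rangle_{\cH}\big)}.
\end{equation}

\section{Estimates on Malliavin Derivatives}
\label{section-Mal}

We treat the drift and the noise together. For a measurable kernel $k$ with
$|k|\le G$, and a predictable $\bR^2$-valued field $Y=(Y_1,Y_2)$ with bounded
moments, let
\[
(k\star Y)(t,x)=\int_0^t\int_{\bR^d}k_{t-s}(x-y)
\big[Y_1(s,y)dyds+Y_2(s,y)W(ds,dy)\big].
\]
We always take versions which are predictable and jointly measurable in all
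parameters. With $c=(b,\sigma)$, the equation reads $u=1+G\star c(u)$. We denote by
$\Lambda_{r,z}=\{(t,x);|x-z|<t-r\}$ the forward light cone of $(r,z)$.

\begin{lemma}
\label{conv-lem}
For $k$ and $Y$ as above,
\begin{equation}
\label{conv1}
\|(k\star Y)(t,x)\|_p^2\les\int_0^t\|k_{t-s}(x-\cdot)Y(s,\cdot)\|_{p,q_0}^2\,ds.
\end{equation}
If $Y$ vanishes outside $\Lambda_{r,z}$, then so does $k\star Y$, and
\begin{equation}
\label{conv2}
\|(k\star Y)(t,\cdot)\|_{p,q_2}^2\les\int_0^t\|Y(s,\cdot)\|_{p,q_1}^2\,ds
\les\int_0^t\|Y(s,\cdot)\|_{p,q_2}^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{conv1}, apply Minkowski's inequality to the Lebesgue integral and
\eqref{BDG} to the It\^o integral. Then use \eqref{local} for the function
$y\mapsto|k_{t-s}(x-y)|\,\|Y(s,y)\|_p$. The claim about the cone follows from the
triangle inequality. Finally, integrate \eqref{conv1} in $x$ and use
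Lemma \ref{young} with $j=0$:
\[
\|(k\star Y)(t,\cdot)\|_{p,2}^2\les
\int_0^t\|G_{t-s}\|_{L^{q_1}}^2\|Y(s,\cdot)\|_{p,q_1}^2\,ds.
\]
All functions here are supported in balls of radius $T$, and $q_1\le q_2\le2$. So
\eqref{conv2} follows from \eqref{G-Lq}.
\end{proof}

As in \cite{NZ20,ebina24}, we run the Picard scheme with bounded kernels, so that
differentiability is not an issue. Let $G^{(n)}=\min(G,n)$, and
\[
u_0=1,\qquad u_{n+1}=1+G^{(n)}\star c(u_n).
\]
Then $u_{n+1}-u=(G^{(n)}-G)\star c(u)+G^{(n)}\star\big(c(u_n)-c(u)\big)$. By
\eqref{conv1}, Lemma \ref{gronwall} applies to
$a_n(t)=\sup_{s\le t,\,x}\|u_n(s,x)-u(s,x)\|_p$, with $S_n^2$ a constant multiple of
$\int_0^T\|G_s^{(n)}-G_s\|_{L^{q_0}}^2ds$. Since $S_n\to0$ by dominated convergence,
\begin{equation}
\label{picard}
\lim_{n\to\infty}\sup_{t,x}\|u_n(t,x)-u(t,x)\|_p=0
\quad\mbox{and}\quad\sup_{n,t,x}\|u_n(t,x)\|_p<\infty.
\end{equation}

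We now differentiate the scheme twice, using \eqref{D-int}. By induction on $n$,
the variables $u_n(t,x)$ and $D_{r,z}u_n(t,x)$ belong to $\bD^{1,2}$, and their
derivatives are represented by the fields which vanish for $n=0$ and satisfy
\begin{align}
\label{rec1}
D_{r,z}u_{n+1}(t,x)&=G^{(n)}_{t-r}(x-z)\sigma\big(u_n(r,z)\big)
+G^{(n)}\star\big[c'(u_n)D_{r,z}u_n\big](t,x),\\[2mm]
\nonumber
D_{\theta,w}D_{r,z}u_{n+1}(t,x)
&=G^{(n)}_{t-r}(x-z)\sigma'\big(u_n(r,z)\big)D_{\theta,w}u_n(r,z)\\
\nonumber
&\quad+G^{(n)}_{t-\theta}(x-w)\sigma'\big(u_n(\theta,w)\big)D_{r,z}u_n(\theta,w)\\
\nonumber
&\quad+G^{(n)}\star\big[c''(u_n)\,D_{r,z}u_n\,D_{\theta,w}u_n\big](t,x)\\
\label{rec2}
&\quad+G^{(n)}\star\big[c'(u_n)\,D_{\theta,w}D_{r,z}u_n\big](t,x).
\end{align}
The induction carries along the following three properties. The first two justify
the differentiation at the next step.
\begin{itemize}
\item {\em Moments.} For fixed $n$, these fields are defined for all values of the
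arguments and have bounded moments of every order, because the kernels are bounded.
\item {\em Support.} By Lemma \ref{conv-lem} and the triangle inequality,
$D_{r,z}u_n$ vanishes outside $\Lambda_{r,z}$, and $D_{\theta,w}D_{r,z}u_n$ vanishes
outside $\Lambda_{r,z}\cap\Lambda_{\theta,w}$.
\item {\em Translation invariance.} Let $\tau_v$ be the law-preserving shift of
functionals of $W$ determined by $\tau_vW(\varphi)=W(\varphi(\cdot,\cdot-v))$.
Applying $\tau_v$ to $u_n$ or to one of its derivatives adds $v$ to all the spatial
arguments. So the moments of these fields depend on $x,z,w$ only through their
differences. By \eqref{picard}, we also have $\tau_vu(t,x)=u(t,x+v)$.
\end{itemize}

The next two bounds are uniform in $n$ and in all the free variables.

\begin{theorem}
\label{key-Du}
We have $\|D_{r,z}u_n(t,\cdot)\|_{p,q_2}\les1$. In particular,
\[
\int_{\bR^d}\|D_{r,z}u_n(t,x)\|_p\,dx=\int_{\bR^d}\|D_{r,z}u_n(t,x)\|_p\,dz\les1.
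\]
\end{theorem}

\begin{proof}
Let $a_n(t)=\|D_{r,z}u_n(t,\cdot)\|_{p,q_2}$. We bound the first term of
\eqref{rec1} by \eqref{G-Lq} and \eqref{picard}, and the second by \eqref{conv2}.
This gives $a_{n+1}^2(t)\les1+\int_0^ta_n^2(s)ds$, and Lemma \ref{gronwall} applies.
The last claim follows from the support property and translation invariance.
\end{proof}

\begin{theorem}
\label{key-D2u}
We have
\[
\int_{\bR^{2d}}\|D_{\theta,w}D_{r,z}u_n(t,x)\|_p\,dxdz
=\int_{\bR^{2d}}\|D_{\theta,w}D_{r,z}u_n(t,x)\|_p\,dwdz\les1.
\]
\end{theorem}

\begin{proof}
The two integrals are equal by translation invariance. Fix $r,\theta,w$, and let
\[
a_n(t;z)=\|D_{\theta,w}D_{r,z}u_n(t,\cdot)\|_{p,q_2},\qquad
g_{s,t}(x)=\|D_{s,0}u_n(t,x)\|_{2p},
\]
where the dependence of $g$ on $n$ is not displayed. We apply \eqref{G-Lq} to the
first two terms of \eqref{rec2}, and \eqref{conv2} to the last two. Since
$\|XX'\|_p\le\|X\|_{2p}\|X'\|_{2p}$, we obtain
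\[
a_{n+1}^2(t;z)\les S_n^2(z)+\int_0^ta_n^2(s;z)ds,
\]
where
\[
S_n(z)=g_{\theta,r}(z-w)+g_{r,\theta}(w-z)+
\Big(\int_0^T\|g_{r,s}(\cdot-z)\,g_{\theta,s}(\cdot-w)\|_{L^{q_1}}^2ds\Big)^{1/2}.
\]
By Theorem \ref{key-Du}, $\|g_{s,t}\|_{L^{q_2}}\les1$. Hence the first two terms of
$S_n$ are bounded in $L^{q_2}(dz)$, and the third is bounded in $L^2(dz)$ by
Lemma \ref{young} with $j=1$. As $S_n(z)=0$ for $|z-w|\ge2T$, we have
$\int S_n(z)dz\les1$. We now use Lemma \ref{gronwall} for each fixed $z$, and
integrate:
\[
\int_{\bR^{2d}}\|D_{\theta,w}D_{r,z}u_n(t,x)\|_p\,dxdz\les\int_{\bR^d}a_n(t;z)dz
\les\sum_{k=0}^{n-1}2^{k-n}\int_{\bR^d}S_k(z)dz\les1.\qedhere
\]
\end{proof}

\section{Proof of the main results}
\label{section-main}

\subsection{Ergodicity}

{\em Proof of Theorem \ref{ergodic-th}:} We use the classical argument for the
mixing of Gaussian shifts (see \cite{maruyama49}). For test functions
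$\varphi,\psi$, the covariance of $\tau_vW(\varphi)$ and $W(\psi)$ is bounded by a
constant times the mass of $f$ on a ball of fixed radius around $v$. In both cases
(i) and (ii), this tends to $0$ as $|v|\to\infty$. Therefore
\[
\bE[(\tau_vX)X']\longrightarrow\bE[X]\,\bE[X']\quad\mbox{as $|v|\to\infty$},
\]
first for $X=e^{W(\varphi)}$ and $X'=e^{W(\psi)}$, and then, by linearity and
density, for all square-integrable functionals of $W$. If $A$ is a shift-invariant
event of the field $u(t,\cdot)$, then $\tau_v1_A=1_A$, and so $\bP(A)=\bP(A)^2$. \qed

\subsection{Limiting covariance}

{\em Proof of Theorem \ref{cov-th}:} Let $\rho(x)=\Cov\big(u(t_1,x),u(t_2,0)\big)$,
and define $\rho_n$ in the same way from $u_n$. By \eqref{picard}, $\rho$ is bounded
and $\rho_n\to\rho$ pointwise. By translation invariance,
\[
\bE[F_R(t_1)F_R(t_2)]=\int_{B_R^2}\rho(x-y)dxdy.
\]

{\em Case (i).} Since $f$ has finite mass, \eqref{Poin-cov} and
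Theorem \ref{key-Du} give $\int|\rho_n(x)|dx\les1$. By Fatou's lemma,
$\rho\in L^1(\bR^d)$. By dominated convergence,
\[
R^{-d}\,\bE[F_R(t_1)F_R(t_2)]=\int_{\bR^d}\rho(x)\frac{|B_R\cap(B_R+x)|}{R^d}dx
\longrightarrow|B_1|\int_{\bR^d}\rho(x)dx.
\]

{\em Case (ii).} It is enough to show that $|x|^\beta\rho(x)$ has a finite limit $m$
as $|x|\to\infty$. Indeed, this function is then bounded, and by dominated
convergence,
\[
R^{-\gamma}\,\bE[F_R(t_1)F_R(t_2)]=\int_{B_1^2}R^\beta\rho\big(R(x-y)\big)dxdy
\longrightarrow m\int_{B_1^2}|x-y|^{-\beta}dxdy.
\]
As in \cite{BSt}, the limit comes from the means of the Clark--Ocone integrands.
For $i=1,2$, let
\[
\Phi_i^x(r,z)=\bE[D_{r,z}u_n(t_i,x)|\cF_r],\qquad
A_i^x(r)=\int_{\bR^d}\Phi_i^x(r,z)dz.
\]
Then $\Phi_i^x(r,z)=0$ unless $|z-x|<T$, and $\int\|\Phi_i^x(r,z)\|_2dz\les1$ by
Theorem \ref{key-Du}. By \eqref{CO},
$\rho_n(x)=\int_0^T\bE\langle\Phi_1^x(r,\cdot),\Phi_2^0(r,\cdot)\rangle_0dr$.
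Suppose that $|x|\ge4T$. If $|z-x|<T$ and $|z'|<T$, then
$\big||x|^\beta f(z-z')-1\big|\les|x|^{-1}$. Hence
\[
\Big||x|^\beta\rho_n(x)-\int_0^T\bE[A_1^x(r)A_2^0(r)]dr\Big|\les|x|^{-1}.
\]
By \eqref{D-cond} and Theorem \ref{key-D2u}, the function
$w\mapsto\|D_{\theta,w}A_i^x(r)\|_2$ has integral $\les1$, and it vanishes unless
$|w-x|<T$. So \eqref{Poin-cov} gives $|\Cov(A_1^x(r),A_2^0(r))|\les|x|^{-\beta}$.
The numbers $m_n=\int_0^T\bE[A_1^x(r)]\,\bE[A_2^0(r)]dr$ are bounded and do not
depend on $x$, and we have shown that
\[
\big||x|^\beta\rho_n(x)-m_n\big|\les|x|^{-1}+|x|^{-\beta}.
\]
We conclude by letting $n\to\infty$ along a subsequence on which $m_n$ converges. \qed

\subsection{Quantitative CLT}

We prove the estimate for linear combinations, which will also be needed for
Theorem \ref{FCLT}.

\begin{proposition}
\label{TV-prop}
Let $R\ge T$ and $F=\sum_{j=1}^m\alpha_jF_R(t_j)$, where $\sum_j|\alpha_j|\le1$. If
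$\|F\|_2>0$, then
\[
d_{TV}\Big(\frac F{\|F\|_2},Z\Big)\les\frac{R^{(3\gamma-2d)/2}}{\|F\|_2^2}.
\]
\end{proposition}

\begin{proof}
Define $X_n$ in the same way as $F$, with $u_n$ in place of $u$. By
Theorems \ref{key-Du} and \ref{key-D2u} and the support property,
\begin{equation}
\label{DX}
\|D_{r,z}X_n\|_4\les1_{B_{2R}}(z),\qquad
\int_{\bR^d}\|D_{\theta,w}D_{r,z}X_n\|_4\,dz\les1_{B_{2R}}(w),
\end{equation}
and the last integrand vanishes for $z\notin B_{2R}$. By \eqref{CO}, $X_n$ is the
It\^o integral of $V(r,z)=\bE[D_{r,z}X_n|\cF_r]$. Let
\[
\Gamma=\langle DX_n,V\rangle_{\cH}
=\int_0^T\langle D_{r,\cdot}X_n,V(r,\cdot)\rangle_0\,dr.
\]
Following the idea behind the second-order Poincar\'e inequalities
\cite{chatterjee09,NPR09,vidotto20}, we bound $\Var(\Gamma)$ by differentiating once
more. This is allowed because $\Gamma$ is the integral, against a finite measure on
$[0,T]\times B_{2R}^2$, of products which are bounded in $\bD^{1,2}$. We use the
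product rule, \eqref{D-cond} and the fact that conditional expectation contracts
$L^4(\Omega)$, and then \eqref{global} with $q=1$ and \eqref{DX}:
\[
\|D_{\theta,w}\Gamma\|_2\le2\int_0^T\big\langle\|D_{\theta,w}D_{r,\cdot}X_n\|_4,
\|D_{r,\cdot}X_n\|_4\big\rangle_0\,dr\les R^{\gamma-d}\,1_{B_{2R}}(w).
\]
By \eqref{Poin} and \eqref{global},
\[
\Var(\Gamma)\les R^{2(\gamma-d)}\|1_{B_{2R}}\|_0^2\les R^{3\gamma-2d}.
\]
By \eqref{picard}, $X_n\to F$ in $L^2(\Omega)$. In particular $\|X_n\|_2>0$ for large
$n$, and \eqref{SM} gives the desired bound for $X_n$, with a constant independent
of $n$. The bound passes to the limit, because $d_{TV}(X,Z)$ is the supremum of
$|\bE[h(X)]-\bE[h(Z)]|$ over continuous $h:\bR\to[0,1]$, and is therefore lower
semicontinuous under convergence in law.
\end{proof}

{\em Proof of Theorem \ref{QCLT}:} Inequality \eqref{rate0} is
Proposition \ref{TV-prop} with $T=t$ and $F=F_R(t)$. If $K(t,t)>0$, then by
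Theorem \ref{cov-th} there is $R_0\ge t$ such that
$\sigma_R^2(t)\ge\frac12K(t,t)R^\gamma$ for $R\ge R_0$. This gives \eqref{rate} for
$R\ge R_0$. For $R<R_0$, we use $d_{TV}\le1\le(R/R_0)^{(\gamma-2d)/2}$. \qed

\subsection{Functional CLT}

{\em Proof of Theorem \ref{FCLT}:}

{\em Step 1. (finite-dimensional distributions)} Let $F$ be as in
Proposition \ref{TV-prop}. The variance of $R^{-\gamma/2}F$ tends to
$\nu=\sum_{i,j}\alpha_i\alpha_jK(t_i,t_j)$. If $\nu=0$, then $R^{-\gamma/2}F\to0$ in
$L^2(\Omega)$. If $\nu>0$, the bound in Proposition \ref{TV-prop} tends to $0$, since
$\gamma<2d$. In both cases $R^{-\gamma/2}F$ converges in law to $N(0,\nu)$, and the
Cram\'er--Wold theorem applies.

\medskip

{\em Step 2. (increments)} Fix $s<t$, and let $\psi_r=(G_{t-r}-G_{s-r})*1_{B_R}$.
This function vanishes outside $B_{R+T}$. The Fourier transform of
$G_{t-r}-G_{s-r}$ is bounded by $t-s$, so Plancherel's theorem gives
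$\|\psi_r\|_{L^2}\les(t-s)R^{d/2}$. By the stochastic Fubini theorem,
\begin{equation}
\label{incr}
F_R(t)-F_R(s)=\int_0^t\int_{\bR^d}\psi_r(y)\sigma\big(u(r,y)\big)W(dr,dy)
+\int_0^t\big(J_r-\bE[J_r]\big)dr,
\end{equation}
where $J_r=\int\psi_r(y)b(u(r,y))dy$. As in \cite{BSt}, we estimate the drift through
its Malliavin derivative. Define $J_{r,n}$ like $J_r$, with $u_n$ in place of $u$.
Then
\[
\|D_{\theta,w}J_{r,n}\|_p\les\int_{\bR^d}|\psi_r(y)|\,\|D_{\theta,0}u_n(r,y-w)\|_p\,dy.
\]
As a function of $w$, the right side vanishes outside $B_{R+2T}$. Its $L^2$ norm is
$\les\|\psi_r\|_{L^2}$, by Young's inequality and Theorem \ref{key-Du}. We apply
\eqref{Poin} and \eqref{global} with $q=2$, and let $n\to\infty$:
\begin{equation}
\label{drift}
\|J_r-\bE[J_r]\|_p^2\les(R+T)^{\gamma-d}\|\psi_r\|_{L^2}^2.
\end{equation}
By \eqref{BDG} and \eqref{global}, the squared $L^p(\Omega)$ norm of the It\^o
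integral in \eqref{incr} is $\les(R+T)^{\gamma-d}\int_0^t\|\psi_r\|_{L^2}^2dr$.
Hence, for all $p\ge2$ and $R>0$,
\[
\|F_R(t)-F_R(s)\|_p\les(R+T)^{\gamma/2}(t-s).
\]
Since $F_R(0)=0$ and $T$ is arbitrary, Kolmogorov's criteria (Theorem 3.23 and
Corollary 16.9 of \cite{kallenberg02}) give the H\"older continuous modification and
the tightness of $\{R^{-\gamma/2}F_R\}_{R\ge1}$ in $C[0,\infty)$. \qed

\appendix

\section{Positivity of the limiting variance}
\label{app}

The following criterion is not used in the proofs above. It applies to every $t>0$
if $\sigma$ has no zeros, and to all small $t>0$ if $\sigma(1)\ne0$.

\begin{lemma}
If the noise is not identically zero and $\bE[\sigma(u(t,0))]\ne0$ for some $t>0$,
then $K(t,t)>0$ for this $t$.
\end{lemma}

\begin{proof}
Let $N=W(1_{[t-\varepsilon,t]\times B_R})$ with $0<\varepsilon<t$. Then $N$ is
independent of $\cF_{t-\varepsilon}$, and $\|N\|_2^2\les\varepsilon R^\gamma$. By
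\eqref{incr} with $s=0$,
\[
\bE[F_R(t)N]=\int_{t-\varepsilon}^t\bE[\sigma(u(r,0))]\,
\langle\psi_r,1_{B_R}\rangle_0\,dr+\int_{t-\varepsilon}^t\Cov(J_r,N)dr.
\]
Since $G_{t-r}$ has mass $t-r$, we have
$(t-r)1_{B_{R-T}}\le\psi_r\le(t-r)1_{B_{R+T}}$. Moreover,
$R^{-\gamma}\|1_{B_R}\|_0^2$ has a positive limit, and $r\mapsto\bE[\sigma(u(r,0))]$
is continuous. So for small $\varepsilon$ and large $R$, the first integral is at
least $C_1\varepsilon^2R^\gamma$ in absolute value. By \eqref{drift}, the second is at
most $C_2\varepsilon^{5/2}R^\gamma$ in absolute value. The constants $C_1,C_2>0$ do
not depend on $\varepsilon$ or $R$. It remains to fix $\varepsilon$ small enough, and
to use $\sigma_R(t)\ge|\bE[F_R(t)N]|/\|N\|_2$.
\end{proof}

\end{document}
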